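# Joint equidistribution of newforms of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nordentoft and Toma conjectured that the mass of a newform of large level $q$, transported to $Y_1\times Y_1$ by the Hecke correspondence, becomes uniformly distributed. They proved this under GRH when $Y_1$ is compact and $q$ is prime. We prove the whole conjecture under the same hypothesis: for every indefinite quaternion algebra, including the split one, and for all levels. The result is effective, is uniform in the eigenvalue, and also covers holomorphic newforms of any weight.

## 1. Introduction

Let $B$ be an indefinite quaternion algebra over $\mathbb Q$ of discriminant $D$. For $q$ coprime to $D$, let $Y_q$ be the hyperbolic surface attached to an Eichler order of level $q$, with invariant probability measure $\mu_q$. The two degeneracy maps give the Hecke correspondence $\iota_q:Y_q\to Y_1\times Y_1$. For $B=M_2(\mathbb Q)$ this is the map $z\mapsto(z,qz)$ on $Y_0(q)$. An $L^2$-normalized newform $F$ on $Y_q$ defines a probability measure $\mu_F=|F|^2\mu_q$.

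**Conjecture** (Nordentoft–Toma [NT]). *For Hecke–Maaß newforms $F$ of level $q\to\infty$, the measures $(\iota_q)_*\mu_F$ converge weakly to $\mu_1\otimes\mu_1$.*

We prove this under the Generalized Riemann Hypothesis (GRH) for automorphic and Rankin–Selberg $L$-functions.

**Theorem 1.1.** *Assume GRH. The conjecture holds for every $B$ and along all levels $q$ coprime to $D$. It also holds for holomorphic newforms.*

*More precisely, let $\psi\in C_c^\infty(Y_1\times Y_1)$ and $\varepsilon>0$. Uniformly in the eigenvalue or weight of $F$,*
$$(\iota_q)_*\mu_F(\psi)=(\mu_1\otimes\mu_1)(\psi)+O_{B,\psi,\varepsilon}\big((\log q)^{-1/4+\varepsilon}\big),$$
*unless $F$ is a quadratic twist of a Maaß form on $Y_1$. In that case $q$ is a square, and the error is $O_{B,\psi}((\log q)^{-\delta})$ for some $\delta>0$.*

We do not remove GRH, and we do not improve the exponent $1/4$.

### 1.1. Comparison with earlier work

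The case where $B$ is a division algebra and $q$ is prime is [NT, Theorem 1.1]. Eisenstein test functions and levels with many prime factors are left open there [NT, Remarks 1.2 and 1.3].

Projecting to one factor gives the conjecture of Kowalski–Michel–VanderKam [KMV]. On modular curves, this is known unconditionally for holomorphic forms [Ne, NPS], and it has been announced for Maaß forms of square-free level [Hu, Remark 1.5].

The proof in [NT] follows [So, LR, BB] and bounds a fractional moment of two triple product $L$-functions. We keep this method for only one of them. For the other we use a mollified Cauchy–Schwarz inequality and compute the mollified moment as a period. This idea is due to Blomer–Brumley–Radziwiłł [BBR], building on [RS] and [Ve], and is developed further by Assing–Blomer [AB]. Choosing the mollifier without reference to an Eisenstein factor also comes from [BBR].

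### 1.2. Proof sketch

Let $F$ generate $\pi$. We must show that $|F|^2$ is almost orthogonal to $\Psi(z)=\phi_1(z)\phi_2(qz)$, for $\phi_i$ of mean zero. Each of the two functions has a spectral measure on automorphic representations $\tau$. Under the first measure, $\sqrt p\,\lambda_\tau(p)$ should have mean $\lambda_\pi(p)^2$. Under the second, if $\phi_i$ lies in $\sigma_i$, it has mean about $\lambda_{\sigma_1}(p)\lambda_{\sigma_2}(p)$. Separating the two measures by a short Euler product saves
$$\exp\Big(-\frac18\sum_p\frac{(\lambda_\pi(p)^2-\lambda_{\sigma_1}(p)\lambda_{\sigma_2}(p))^2}{p}\Big).$$

There are three new aspects.

- The spectral measure of $\Psi$ is described by mixing alone (Section 5). No basis of oldforms is needed, and a wave packet of Eisenstein series can be kept whole.
- For $|F|^2$ we prove a large sieve weighted by the local triple product integrals at an arbitrary level (Section 6). These integrals are never evaluated. Their Kloosterman transforms are bounded through the local functional equation.
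- If $\pi$ is a twist of $\sigma_1=\sigma_2$, the saving above disappears. We remove this last obstruction by amplification (Section 8).

## 2. The Hecke correspondence

### 2.1. Quaternion algebras and newforms

Put $G=PB^\times$ and give $[G]=G(\mathbb Q)\backslash G(\mathbb A)$ its probability measure. Let $K\subset G(\mathbb A_f)$ come from a maximal order, identified with $M_2(\mathbb Z_p)$ at $p\nmid D$. For $(N,D)=1$, let $a_N\in G(\mathbb A_f)$ have components $\mathrm{diag}(1,p^{v_p(N)})$, and put $K_0(N)=K\cap a_NKa_N^{-1}$. Then
$$Y_N=[G]/K_0(N)\mathrm{SO}(2),\qquad \iota_q(g)=(g,ga_q).$$
We write $\phi^{(N)}(g)=\phi(ga_N)$.

We identify representations of $G$ with their Jacquet–Langlands transfers. The newform $F$ is a $K_0(q)$-invariant unit vector in a cuspidal representation $\pi$ of conductor $qD$. It has weight $0$ or lowest weight $k$. Accordingly, put $\mathfrak c=1+|t_\pi|$ or $\mathfrak c=k$.

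Throughout, $q$ is large, $M$ is square-free and coprime to $qD$, and $Q=qMD$. Except in Theorem 4.1 we assume $M\le\log q$. Sums over primes omit $p\mid Q$, and $L^Q$ omits the Euler factors at these primes. The letter $A$ denotes a constant that may change from line to line.

### 2.2. Hecke operators

Let $\theta=7/64$ be the Kim–Sarnak exponent [KS]. Let $\tilde T_n$ be the average over $Ka_nK$, and let $T_n$ be the usual Hecke operator, with eigenvalues $\lambda_\tau(n)\ll n^{\theta+\varepsilon}$. Then $T_n$ is a non-negative combination of the $\tilde T_{n/d^2}$, of total weight $n^{-1/2}\sum_{d\mid n}d$. For $\phi_i\in L^2(Y_N)$ and $(n,ND)=1$,
$$\int\phi_1\phi_2^{(n)}=\int\phi_1\tilde T_n\phi_2=\int\phi_1\int\phi_2+O\big(n^{-1/3}\|\phi_1\|_2\|\phi_2\|_2\big).\tag{2.1}$$

A *short polynomial* is a sum $P=\sum c_nT_n$ over $n\le q^{1/20}$ coprime to $Q$. We view it as a polynomial in the $T_p$, and write $P(\tau)=\sum c_n\lambda_\tau(n)$.

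### 2.3. Spectral measures

Let $\mathcal F$ consist of the cuspidal representations of $\mathrm{PGL}_2$ and the unitary Eisenstein representations $\chi|\cdot|^{it}\boxplus\bar\chi|\cdot|^{-it}$ that have conductor dividing $Q$ and an $\mathrm{SO}(2)$-fixed vector. Let $\mathcal F(T)$ be the part with $|t_\tau|\le T$.

Each $U\in L^2(Y_{qM})$ has a spectral measure $\nu_U$ on $\mathcal F$, of mass $\|U\|^2-|\int U|^2$. For $\mathcal E\subset\mathcal F$, let $\langle U,V\rangle_{\mathcal E}$ be the contribution of $\mathcal E$ to Parseval's formula. For any positive function $h$,
$$|\langle U,V\rangle_{\mathcal E}|^2\le\int_{\mathcal E}h^{-1}\,d\nu_U\int_{\mathcal E}h\,d\nu_V.\tag{2.2}$$

We write $\nu_F$ for the spectral measure of $F\overline{F^{(M)}}$. The *exceptional spectrum* $\mathcal X\subset\mathcal F$ consists of the $\tau$ unramified at all $p\mid q$, together with the Eisenstein $\tau$ for which $\pi\otimes\chi\cong\pi$.

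## 3. $L$-functions and triple products

### 3.1. Automorphic facts

We use the following results from [GJ, Ra].

- We have $\pi\boxtimes\pi=1\boxplus\mathrm{ad}\,\pi$. If $\mathrm{ad}\,\pi$ is not cuspidal, each of its constituents is a non-trivial quadratic character or a dihedral representation with non-trivial central character.
- Cuspidal representations $\sigma$ of $\mathrm{PGL}_2$ with square-free conductor are not dihedral, and no two distinct ones are twists of each other.
- For such representations, $\mathrm{ad}\,\sigma$ is cuspidal, and so is $\sigma_1\boxtimes\sigma_2$ if $\sigma_1\ne\sigma_2$. Also, $\mathrm{ad}\,\sigma\cong\mathrm{ad}\,\pi$ only if $\pi$ is a twist of $\sigma$. In that case we write $\sigma\sim\pi$.

In particular, $L(s,\pi\times\pi\times\tau)$ is entire for $\tau\in\mathcal F\setminus\mathcal X$.

Put
$$\alpha(p)=\lambda_\pi(p)^2,\qquad b(p)=\lambda_{\sigma_1}(p)\lambda_{\sigma_2}(p).$$
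Here each $\sigma_i$ is either cuspidal of conductor dividing $MD$ with $|t_{\sigma_i}|\le\log q$, or equal to $|\cdot|^{it_i}\boxplus|\cdot|^{-it_i}$.

**Lemma 3.1.** *Assume GRH and $\mathfrak c\le q$. Let $y_0=(\log q)^3\le y\le y'\le q$. Write $\sum'$ for a sum over $y<p\le y'$, and put $\Lambda=\log(\log y'/\log y)$.*

*(a) We have $\sum_{p\le q}\alpha^2/p\ll(\log q)^{9/10}$, and $\sum'\alpha^2/p=\kappa\Lambda+O(1)$ with $2\le\kappa\le4$. Moreover, $\log L^Q(1,\mathrm{ad}\,\pi)=\sum_{p\le q}(\alpha-1)/p+O(1)$.*

*(b) We have $\sum_{p\le y_0}b^2/p=o(\log\log q)$ and $\sum_{p\le q}b^2/p\ll\log\log q$.*

*(c) If both $\sigma_i$ are cuspidal, then $\sum'(\alpha-b)^2/p\ge2\Lambda-O(1)$, unless $\sigma_1=\sigma_2\sim\pi$.*

*(d) Suppose the Eisenstein parameters satisfy $|t_i|\le q$. If exactly one $\sigma_i$ is Eisenstein, then $\sum'\alpha b/p\ll1$. If both are, then*
$$\tfrac12\Big|\sum{}'\frac{\alpha b}{p}\Big|\le\sum_\pm\log\big(1+\min(\log q,|t_1\pm t_2|^{-1})\big)+O(1).$$

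*Proof.* Each sum is built from the coefficients $\lambda(p)$ of Rankin–Selberg $L$-functions with local parameters at most $p^{7/16}$. Let $C$ bound the analytic conductor of such a function, and let $\rho$ run over its poles. The explicit formula, with the cutoff smoothed over an interval of length $\sqrt y$, gives
$$\sum_{p\le y}\lambda(p)\log p=\sum_\rho\frac{y^\rho}{\rho}+O\big(y^{1/2}\log^2y\,\log(Cy)+y^{15/16}\log y\big).\tag{3.1}$$
Here we keep all primes. For $y\ge(\log C)^{2.05}$, partial summation gives
$$\sum{}'\frac{\lambda(p)}p=\sum_\rho\int_y^{y'}\frac{v^{\rho-2}}{\log v}\,dv+O(1).$$
Compare [BB, Lemma 5]. The primes below $(\log C)^{2.05}$ contribute $O((\log C)^{9/10})$. The primes $p\mid Q$ above $(\log q)^{2.05}$ contribute $O(1)$.

Parts (a) and (c) follow by counting poles. In (c), note that $\alpha-b=\lambda_{\mathrm{ad}\,\pi}-\lambda_{\mathrm{ad}\,\sigma_1}$ when $\sigma_1=\sigma_2$.

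For (b), use $b^2\le\lambda_{\sigma_1}^4+\lambda_{\sigma_2}^4$. A cuspidal $\sigma_i$ has $\log C\ll\log\log q$, and an Eisenstein one has bounded coefficients.

In (d) there is no pole in the first case. In the second case the polar terms give $\sum_\pm\int_{\log y}^{\log y'}\cos((t_1\pm t_2)v)\,dv/v$. ∎

### 3.2. The central point

Put
$$\mathcal L(\tau)=\frac{|L^Q(1/2,\pi\times\pi\times\tau)|}{L^Q(1,\mathrm{ad}\,\pi)^2}.$$
Let $\varrho_x(n)=n^{-1/\log x}\log(x/n)/\log x$ for $n\le x$, and $\varrho_x(n)=0$ otherwise. Then $0\le1-\varrho_x(n)\le2\log n/\log x$.

**Lemma 3.2.** *Assume GRH and $\mathfrak c\le q$. For $\tau\in\mathcal F(q)\setminus\mathcal X$ and $e^2\le x\le q$,*
$$\log\mathcal L(\tau)\le\mathcal P_x(\tau)+m_x+O(\log q/\log x),$$
*where*
$$\mathcal P_x=\sum_{p\le x}\Big(\frac{\varrho_x(p)\alpha(p)}{\sqrt p}T_p+r_{p,x}\Big),\qquad m_x=-\frac12\sum_p\frac{\varrho_x(p^2)(\alpha-2)^2}{p}-2\sum_{p\le q}\frac{\alpha-1}p.$$
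*Here $r_{p,x}$ is a real combination of the $T_{p^k}$ with $1\le k\le5$ and $p^k\le x$, with coefficients $O(p^{-9/16})$.*

*Proof.* Let $s(p^k)\ll p^{3\theta k}$ be the $k$-th power sum of the local parameters of $\pi\times\pi\times\tau$. Chandee's inequality [Ch, Theorem 2.1], in the form used in [BB, NT], states that
$$\log|L(1/2,\pi\times\pi\times\tau)|\le\Re\sum_{p,k}\frac{s(p^k)\varrho_x(p^k)}{kp^{k/2}}+O\Big(\frac{\log q}{\log x}\Big),$$
where all primes are included. Removing the primes $p\mid Q$ from both sides costs
$$\sum_{p\mid Q}\sum_k\frac{|s(p^k)|(1-\varrho_x(p^k))}{kp^{k/2}}\ll\frac{\log Q}{\log x}.$$

For the other primes, the terms with $k\ge6$ contribute $O(1)$, since $6(1/2-3\theta)>1$. For $2\le k\le5$, the power sum of $\tau$ is $\lambda_\tau(p^k)-\lambda_\tau(p^{k-2})$. It has a constant term only for $k=2$, where the power sum of $\pi$ is $\alpha-2$. This gives the first sum in $m_x$. Lemma 3.1(a) gives the second. ∎

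### 3.3. The Watson–Ichino formula

For $p\mid q$, let $W_p\in\pi_p$ be the unit newvector. With $\mathrm{vol}(\mathrm{PGL}_2(\mathbb Z_p))=1$, put
$$\Phi_p(g)=|\langle gW_p,W_p\rangle|^2,\qquad w_q(\tau)=\prod_{p\mid q}\mathrm{tr}\,\tau_p(\Phi_p).$$
The integrals converge absolutely because $3\theta<1/2$.

We use the following local identity. If one of three generic representations is a principal series, the integral of the product of their matrix coefficients is a product of two Rankin–Selberg integrals. This is [MV, Lemma 3.4.2]; see [Hs, Proposition 5.1] and [BJN] for non-tempered representations whose exponents sum to less than $1/2$.

The operator $\tau_p(\Phi_p)$ is positive semidefinite. This is standard for tempered $\tau_p$. For a complementary series, the Hermitian form given by the integral of matrix coefficients has rank at most one [Pr]. It is non-zero by the local identity, and it is continuous in the parameter of $\tau_p$. So it has the same sign as at the tempered endpoint.

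Let $d^*\tau$ be the harmonic measure on $\mathcal F$, normalized as in (6.3) below. Up to factors $(\log\log q)^{O(1)}$, it gives mass $L^Q(1,\mathrm{ad}\,\tau)^{-1}$ to a cuspidal $\tau$, and equals $|L^Q(1+2it,\chi^2)|^{-2}dt$ on the Eisenstein spectrum [MV, §2.2].

**Proposition 3.3.** *We have $d\nu_F(\tau)\ll(M\log\log q)^A\,\mathfrak c^{-1}\mathcal L(\tau)\,w_q(\tau)\,d^*\tau$.*

*Proof.* For cuspidal $\tau$, sum Ichino's formula [Ic] over an orthonormal basis of the $K_0(qM)\mathrm{SO}(2)$-fixed vectors. For Eisenstein $\tau$, the same formula follows from unfolding and the local identity. In both cases the places outside $Q\infty$ give $\mathcal L(\tau)\,d^*\tau$, up to $(\log\log q)^{O(1)}$. The places dividing $q$ give $w_q(\tau)$. Those dividing $MD$ give $O(M^A)$, by decay of matrix coefficients.

At infinity, write $r$ for hyperbolic distance. The matrix coefficient of $F$ has modulus at most $\cosh(r/2)^{-k}$ in the holomorphic case. It is $O((|t_\pi|\sinh r)^{-1/2})$ in the Maaß case with $|t_\pi|\ge1$. The spherical function of $\tau_\infty$ is $O((1+r)e^{-(1/2-\theta)r})$, and the same bound holds for $\pi_\infty$ when $|t_\pi|<1$. So the archimedean integral is $O(\mathfrak c^{-1})$. ∎

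## 4. The spectral expansion and preliminary reductions

For functions $\phi_1,\phi_2$ on $Y_M$, put
$$I(\phi_1,\phi_2)=\int F\,\overline{F^{(M)}}\,\phi_1\phi_2^{(q)}.$$
Let $\mathcal S_j(\phi)$ be the largest supremum of $\mathrm{ht}\cdot|X\phi|$, as $X$ runs over monomials of degree at most $j$ in a fixed basis of the Lie algebra. Here $\mathrm{ht}$ is the height on $Y_1$, taken to be $1$ in the compact case. Let $\phi_\sigma$ be the component of $\phi$ in a cuspidal representation $\sigma$.

**Theorem 4.1.** *Assume GRH. For each $\varepsilon>0$ there are $A$ and $j$ such that*
$$I(\phi_1,\phi_2)=\langle F,F^{(M)}\rangle\int\phi_1\int\phi_2+\sum_{\sigma\sim\pi}I(\phi_{1,\sigma},\phi_{2,\sigma})+O\big(M^A\mathcal S_j(\phi_1)\mathcal S_j(\phi_2)(\log q)^{-1/4+\varepsilon}\big).$$
*The sum over $\sigma$ has at most one non-zero term.*

**Proposition 4.2.** *Assume GRH. Let $f$ be a real, $L^2$-normalized Hecke–Maaß form on $Y_1$ that generates some $\sigma\sim\pi$. Then there is $\delta>0$ such that*
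$$\int|F|^2ff^{(q)}\ll(1+|t_\sigma|)^A(\log q)^{-\delta}.$$

These two results, with $M=1$, imply Theorem 1.1. Indeed, a partition of unity and Fourier series write $\psi$ as a sum of products $\phi_1\otimes\phi_2$ with $\sum\mathcal S_j(\phi_1)\mathcal S_j(\phi_2)\ll_{\psi,j}1$. The coefficients $\langle\phi_i,f\rangle$ decay rapidly in $t_\sigma$. No mass escapes, since the limit is a probability measure.

Fix a large even integer $j$. Call a function $\phi$ on $Y_M$ *admissible* if its derivatives of order at most $j$ are bounded by $1$, and one of the following holds:

- $\phi$ lies in a single cuspidal $\sigma$ with $|t_\sigma|\le\log q$;
- $\phi$ lies in the continuous spectrum, and $d\nu_\phi\le(1+|t|)^{-2}dt$.

Since $M$ is square-free, only the representations $|\cdot|^{it}\boxplus|\cdot|^{-it}$ occur in the second case.

**Proposition 4.3.** *Assume GRH, and let $j$ be large in terms of $\varepsilon$. Let each $\phi_i$ be admissible or equal to $1$. Suppose they are not both $1$ and do not both lie in some $\sigma\sim\pi$. Then $I(\phi_1,\phi_2)\ll M^A(\log q)^{-1/4+\varepsilon}$.*

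*Deduction of Theorem 4.1.* Write $\phi=\int\phi+\sum_\sigma\phi_\sigma+\phi_{\rm Eis}$. Integration by parts and polynomial sup-norm bounds show, for $j'$ large, that $\phi_\sigma$ and its first $j$ derivatives are $O(M^A(1+|t_\sigma|)^{-10}\mathcal S_{j'}(\phi))$.

By subtraction, $\phi_{\rm Eis}$ and its first $j$ derivatives are $O(M^A\mathcal S_{j'}(\phi))$. Its spectral density decays by integration by parts. So $\phi_{\rm Eis}$ is $O(M^A\mathcal S_{j'}(\phi))$ times an admissible function.

The case $M>\log q$ and the terms with $|t_\sigma|>\log q$ are covered by the trivial bound $|I(\phi_1,\phi_2)|\le\|\phi_1\|_\infty\|\phi_2\|_\infty$. Proposition 4.3 covers the remaining terms other than the two displayed ones. ∎

In the setting of Proposition 4.3, put $\Psi=\phi_1\phi_2^{(q)}$. By (2.1) and Leibniz's rule,
$$\int\Psi\ll q^{-1/3},\qquad\nu_\Psi(\mathcal F\setminus\mathcal F(T))\ll T^{-2j}.\tag{4.1}$$
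So it remains to bound the contribution of $\mathcal F$ to Parseval's formula for $I$.

## 5. A random model for the test function

Let $\mathbb E_0$ denote expectation when the $T_p$ are independent Sato–Tate variables. Thus $\mathbb E_0|\sum c_nT_n|^2=\sum|c_n|^2$.

For $\sigma_1,\sigma_2\in\mathcal F$, let $\mathbb E_{\sigma_1,\sigma_2}$ denote expectation when the $T_p$ are independent, and $T_p$ is distributed by the spectral measure of the spherical vector in $\sigma_{1,p}\otimes\sigma_{2,p}$. This representation is tempered, so $|T_p|\le2$. Moreover, $\mathbb E_{\sigma_1,\sigma_2}\tilde T_n$ is the product of the $\tilde T_n$-eigenvalues of $\sigma_1$ and $\sigma_2$.

We have $T_p=(p+1)p^{-1/2}\tilde T_p$ and $T_p^2=(p+1)\tilde T_{p^2}+1+p^{-1}$. Hence
$$\mathbb E\,T_p=\frac{\sqrt p}{p+1}\,b(p),\qquad\mathbb E\,T_p^2=1+O(p^{-1/2}).\tag{5.1}$$
These formulas also hold for $\mathbb E_0$, with $b=0$.

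**Lemma 5.1.** *Let $\phi_1,\phi_2$ be bounded functions of mean zero on $Y_M$, and let $\Psi=\phi_1\phi_2^{(q)}$. For every short polynomial $P$,*
$$\int|P|^2d\nu_\Psi\le\iint\mathbb E_{\sigma_1,\sigma_2}|P|^2\,d\nu_{\phi_1}(\sigma_1)\,d\nu_{\phi_2}(\sigma_2)+O\big(q^{-1/6}\|\phi_1\|_\infty^2\|\phi_2\|_\infty^2\,\mathbb E_0|P|^2\big).$$

*Proof.* For $(n,Q)=1$, apply (2.1) on $Y_{Mn}$:
$$\langle\tilde T_n\Psi,\Psi\rangle=\int\big(\phi_1^{(n)}\bar\phi_1\big)\big(\phi_2^{(n)}\bar\phi_2\big)^{(q)}=\prod_{i=1}^2\langle\tilde T_n\phi_i,\phi_i\rangle+O\big(q^{-1/3}\|\phi_1\|^2_\infty\|\phi_2\|^2_\infty\big).$$
The main term equals $\iint\mathbb E_{\sigma_1,\sigma_2}\tilde T_n\,d\nu_{\phi_1}d\nu_{\phi_2}$.

Now expand $P^*P$ in the $\tilde T_n$. The absolute values of its coefficients sum to $O(q^{3/20}\sum|c_n|^2)$. Finally, $\int|P|^2d\nu_\Psi\le\|P\Psi\|^2$. ∎

## 6. A large sieve with triple product weights

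Write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $a(y)=\mathrm{diag}(y,1)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\mathbf e$ be the standard additive character, and normalize $d^\times t$ by $\mathrm{vol}(\mathbb Z_p^\times)=1$. Conductor exponents are denoted by $c(\cdot)$.

Put $\beta=49/64$, so that $3/4<\beta<1-2\theta$.

### 6.1. A local estimate

For $p^r\,\|\,q$, $h\ge0$ and $k\in\mathbb Z$, put
$$B_h(k)=\sup_{v_p(y)=k}\Big|\iint\Phi_p\big(n(-x)Ja(y)n(x')\big)\,\mathbf e(p^h(x'-x))\,dx\,dx'\Big|.$$

**Lemma 6.1.** *We have*
$$\sum_{h\ge0}p^{-(2-2\beta)h}\sum_kp^{-\beta k}B_h(k)\ll p^{-r/5}.$$
*The sum remains finite if $\mathbf e$ is replaced by $1$.*

*Proof.* We work in the Kirillov model. If $r\ge2$, then $W_p=1_{\mathbb Z_p^\times}$. If $r=1$, then $|W_p(t)|\ll|t|\,1_{\mathbb Z_p}(t)$.

By Plancherel's formula, the operator $U\mapsto\int\langle U,n(x)W_p\rangle\,n(x)W_p\,dx$ is multiplication by $\rho(t)=\zeta_p(1)|W_p(t)|^2/|t|$. Hence
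$$\iint\Phi_p\big(n(-x)Ja(y)n(x')\big)\,dx\,dx'=\|\rho^{1/2}Ja(y)\rho^{1/2}\|_{\rm HS}^2.$$

We compute this norm in the orthonormal basis $e_{i,\chi}=\chi\cdot1_{p^i\mathbb Z_p^\times}$, where $\chi$ runs over the characters of $\mathbb Z_p^\times$, extended by $\chi(p)=1$. Write
$$\gamma(\tfrac12+s,\pi_p\otimes\bar\chi)=\sum_k\gamma_\chi(k)p^{-ks}\qquad(\Re s=0).$$
By the local functional equation, $Ja(y)$ maps $e_{i,\chi}$ into the span of the $e_{i',\bar\chi}$. The coefficients have modulus $|\gamma_\chi(v_p(y)-i-i')|$. Therefore
$$B_h(k)\le\sum_{i,i'\ge0}\rho(p^i)\rho(p^{i'})\sum_\chi|\gamma_\chi(k-i-i')|^2.\tag{6.1}$$

Since $\beta/2<1/2-\theta$, the gamma factor is holomorphic for $0\le\Re s\le\beta/2$. Its square is $O(p^{-\beta c(\pi_p\bar\chi)})$ on the line $\Re s=\beta/2$. Parseval's formula on that line gives
$$\sum_kp^{-\beta k}B_h(k)\ll\Xi:=\sum_\chi p^{-\beta c(\pi_p\chi)}.\tag{6.2}$$
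There are at most $p^i$ characters with $c(\chi)\le i$. We now distinguish three cases.

*Special representations.* Let $\pi_p=\mathrm{St}\otimes\eta$ with $\eta^2=1$. Then $c(\pi_p\chi)=\max(1,2c(\eta\chi))$, so $\Xi\ll p^{-1/2}$. Also $r\le2$ for odd $p$, and $r\le 6$ for $p=2$.

*Supercuspidal representations.* Let $\pi_p=\pi_0\otimes\eta$ with $\pi_0$ twist-minimal, and put $r_0=c(\pi_0)$. Then $c(\pi_0\chi)=\max(r_0,2c(\chi))$ by [Tu, Proposition 3.4], so $\Xi\ll p^{-r_0/4}$. The character $\eta^{-2}$ is the central character of $\pi_0$, so $c(\eta^2)\le r_0/2$. Hence $r=r_0$ for odd $p$, and $r=r_0+O(1)$ for $p=2$.

*Principal series.* Let $\pi_p=\mu\boxplus\mu^{-1}$, and put $m=c(\mu^2)$. One of $c(\mu\chi)$ and $c(\mu^{-1}\chi)$ is at least $m$. So
$$\Xi\le2\sum_{i\ge0}p^{\,i-\beta(i+\max(i,m))}\ll p^{-m/2}.$$
We have $r=2m$ if $p$ is odd and $m\ge1$. For $p=2$ we have $r=2m+O(1)$.

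Thus $\Xi\ll1$ always, which gives the finiteness assertion. Moreover $\Xi\ll p^{-r/4}$, except when $p$ is odd and $\mu$ restricts to the quadratic character $\eta$ of $\mathbb Z_p^\times$.

In this last case $r=2$. The terms with $h\ge1$ contribute $O(p^{-15/32})$, by (6.2).

Now let $h=0$. For $\chi\ne\eta$, the function $\gamma_\chi$ is supported at the single point $k=c(\pi_p\bar\chi)\ge2$. By (6.1), the terms with $k\ge2$ therefore contribute $O(p^{-1/2}+p^{-2\beta})$. For $k\le1$ only $\chi=\eta$ occurs, and
$$\Phi_p\big(n(-x)Ja(y)n(x')\big)=|\gamma_\eta(k)|^2\,g(x)g(x'),\qquad g(x)=\frac{p}{(p-1)^2}\,1_{|x|=p}.$$
Here $g$ is the squared modulus of a Gauss sum. Since $\int g(x)\mathbf e(x)\,dx=-p/(p-1)^2$, these terms contribute $O(p^{-2})$. The total is $O(p^{-2/5})$, as required. ∎

### 6.2. The Kuznetsov formula

**Proposition 6.2.** *For $T\ge2$ and every short polynomial $P$,*
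$$\int_{\mathcal F(T)}|P(\tau)|^2\,w_q(\tau)\,d^*\tau\ll(MT\log\log q)^A\,\mathbb E_0|P|^2.$$

*Proof.* We use the adelic Kuznetsov formula for $\mathrm{PGL}_2$; see [KL, HPY]. Let $\ell$ be coprime to $Q$. Let $f=\otimes f_v$ be smooth and compactly supported, and let it equal the kernel of $T_\ell$ away from $Q\infty$. Then
$$\int\lambda_\tau(\ell)\prod_{v\mid Q\infty}H_v(\tau)\,d^*\tau=\int_{\mathbb A}f(n(x))\mathbf e(x)\,dx+\sum_{\xi\in\mathbb Q^\times}\prod_vO_v(\xi),\tag{6.3}$$
where
$$O_v(\xi)=\iint f_v\big(n(-x)Ja(\xi)n(x')\big)\,\mathbf e(x'-x)\,dx\,dx'.$$
The local weight is $H_v(\tau)=\sum_W(\tau_v(f_v)W)(1)\overline{W(1)}$, summed over an orthonormal basis of the Kirillov model. The first term on the right of (6.3) vanishes unless $\ell=1$. We choose the $f_v$ as follows.

*At infinity.* Let $k_T$ be the convolution square of a non-negative spherical bump function of mass $1$ and radius $c/T$, with $c$ small. Put
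$$f_\infty(g)=\int_1^Tk_T\big(a(y)^{-1}ga(y)\big)\,d^\times y.$$
Then $H_\infty(\tau)=\hat k_T(t_\tau)\int_1^T|W(y)|^2d^\times y$, where $W$ is the unit spherical vector. This is non-negative, and it is $\gg1$ on $\mathcal F(T)$.

If $n(-x)Ja(\xi)n(x')$ lies in a fixed compact set, then
$$|\xi|\ll1,\qquad|x|,|x'|\ll|\xi|^{-1/2},\qquad|1+xx'\xi|\ll|\xi|^{1/2}.$$
This region has area $O(|\xi|^{-1/2})$. Hence $O_\infty(\xi)\ll T^A|\xi|^{-1/2}$, and it vanishes unless $|\xi|\ll1$.

*At $p\mid MD$.* Take $f_p=1_{K_0(p)}$. The newvector shows that $\prod_{p\mid MD}H_p\gg M^{-A}$ on $\mathcal F$.

*At $p\mid q$.* Take $f_p(g)=\Phi_p(a(p^h)^{-1}ga(p^h))$, and sum (6.3) over all $h\ge0$ at each such prime. Each weight is non-negative, and
$$\sum_{h\ge0}H_p(\tau)=\sum_W\sum_{h\ge0}(\tau_p(\Phi_p)W)(p^h)\overline{W(p^h)}=\mathrm{tr}\,\tau_p(\Phi_p).$$
By Fourier inversion, the local identity terms sum to $\zeta_p(1)\Phi_p(1)=\zeta_p(1)$. A change of variables gives $|O_p(\xi)|\le p^{-2h}B_h(v_p(\xi)+2h)$.

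We now bound the sum over $\xi$. Put $\xi_q=\prod_{p\mid q}p^{v_p(\xi)}$. The product of the $O_p(\xi)$ over $p\nmid q$ vanishes unless $\xi=\pm\xi_qc^2/\ell$ with $c\in\mathbb N$ coprime to $q$. It then equals $\ell^{-1/2}S(1,u\ell;c)$ for some unit $u$ modulo $c$. By Weil's bound, the places outside $q$ contribute, for fixed $\xi_q$,
$$\ll T^A\xi_q^{-1/2}\sum_{c\ll(\ell/\xi_q)^{1/2}}c^{-1/2+1/32}\ll T^A\ell^{17/64}\xi_q^{-\beta}.$$
Summing over $\xi_q$ and the $h$'s produces the product over $p\mid q$ of the sums in Lemma 6.1. That product is $O(q^{-1/6})$.

The $\Phi_p$ need not be compactly supported, so we justify this use of (6.3). Truncate them to large $\mathrm{PGL}_2(\mathbb Z_p)$-bi-invariant sets and pass to the limit. On the spectral side, the truncated operators converge uniformly in $\tau$, since $3\theta<1/2$. They act on the $K_0(q)$-fixed vectors, for which the spectral sum converges absolutely. On the geometric side, the last assertion of Lemma 6.1 gives dominated convergence.

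We have obtained a non-negative measure that dominates a constant times $M^{-A}w_q\,d^*\tau$ on $\mathcal F(T)$. The integral of $\lambda_\tau(\ell)$ against it is
$$O\big(T^A(1_{\ell=1}\log\log q+\ell^{17/64}q^{-1/6})\big).$$
Expanding $|P|^2$ by the Hecke relations completes the proof. ∎

### 6.3. The exceptional spectrum

**Corollary 6.3.** *Assume GRH. For all $T\ge2$,*
$$\nu_F(\mathcal F(T))\ll(MT)^Aq^{1/200}\mathfrak c^{-1/2},\qquad\nu_F(\mathcal X\cap\mathcal F(T))\ll(MT)^Aq^{-1/50}.$$

*Proof.* GRH gives $\mathcal L(\tau)\ll(qT\mathfrak c)^\varepsilon$ on $\mathcal F(T)$. The first bound follows from Propositions 3.3 and 6.2 with $P=1$.

For the second, fix $\tau_0$ and put
$$P=\sum_{p\le q^{1/40}}\big(\lambda_{\tau_0}(p)T_p+\lambda_{\tau_0}(p^2)T_{p^2}\big).$$
Then $P(\tau_0)=\mathbb E_0P^2\gg q^{1/40}/\log q$. So a cuspidal $\tau_0$ has $w_q\,d^*\tau$-mass $O((MT)^Aq^{-1/45})$. The same bound holds for an interval of Eisenstein parameters of length $c/\log q$, because $P(\tau)\ge P(\tau_0)/2$ on such an interval when $c$ is small.

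The set $\mathcal X\cap\mathcal F(T)$ contains $O((MT)^A)$ cuspidal representations and involves at most four characters $\chi$. So it is covered by $O((MT)^A\log q)$ such pieces. ∎

## 7. Bounds for moments of $L$-functions

In Sections 7.1 and 7.2 we assume GRH and $\mathfrak c\le q$. Put
$$\Sigma=\log\log q+\sum_{p\le q}\frac{\alpha(p)^2}p,$$
so that $\log\log q\le\Sigma\ll(\log q)^{9/10}$.

### 7.1. A crude bound

Fix $2\le T\le q$. By Propositions 3.3 and 6.2, a multiple $\mathsf w$ of $w_q\,d^*\tau$ on $\mathcal F(T)\setminus\mathcal X$ satisfies
$$\int|P|^2d\mathsf w\le\mathbb E_0|P|^2\quad\text{for short }P,\qquad d\nu_F\ll(MT\log\log q)^A\mathcal L\,d\mathsf w.\tag{7.1}$$

Let $Z=\sum_pZ_p$, where $Z_p$ is a real combination of the $T_{p^i}$ with $1<p^i\le x$. Suppose that $\sum_p\sup_{|T_p|\le2}Z_p^2\le v$. Hoeffding's inequality gives $\mathbb E_0Z^{2k}\le(Ckv)^k$ with $C$ absolute. Hence
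$$\mathsf w(|Z|>V)\le(Ckv/V^2)^k\qquad\text{whenever }x^k\le q^{1/20}.\tag{7.2}$$

**Lemma 7.1.** *There is a constant $C_0$ such that $\int\mathcal L^2d\mathsf w\le e^{C_0\Sigma}$. Moreover, $\nu_F(\mathcal F(T))\ll(MT)^Ae^{C_0\Sigma}$ for all $T\ge2$.*

*Proof.* We have $m_x\le3\Sigma$ for all $x$. Lemma 3.2 with $x=e^2$ gives $\log\mathcal L\le C_1\log q$.

Let $C_3\Sigma\le V\le C_1\log q$ and put $x=q^{C_2/V}$. Here $C_2$ is large in terms of $C_1$, and $C_3$ is large in terms of $C_2$. By Lemma 3.2, $\log\mathcal L>V$ implies $\mathcal P_x>V/2$. Apply (7.2) with $v\ll\Sigma$ and $k=\lfloor V/(20C_2)\rfloor$. This gives $\mathsf w(\log\mathcal L>V)\le e^{-3V}$, and the first claim follows by integration.

The second claim follows from the first and Corollary 6.3 when $T\le q$. It follows from Corollary 6.3 alone when $T>q$. ∎

### 7.2. The mollified estimate

Let $\phi_1,\phi_2$ be admissible and as in Proposition 4.3. Let $\varepsilon$ be small, and let $R$ be large in terms of $\varepsilon$. Put
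$$T=e^{\varepsilon\Sigma},\qquad x=q^{1/(\varepsilon\Sigma)},\qquad z=q^{1/(R\Sigma)}.$$
For large $q$ we have $y_0<z<\sqrt x$. The constants in $O(\varepsilon\Sigma)$ below are independent of $\varepsilon$ and $R$, once $q$ is large in terms of both.

For real sequences $u,u'$, write
$$\langle u,u'\rangle=\sum_{p\le z}\frac{u(p)u'(p)}p,\qquad\|u\|^2=\langle u,u\rangle,\qquad\mathcal Y_u=\sum_{p\le z}\frac{u(p)}{\sqrt p}T_p.$$
If both $\phi_i$ are cuspidal, let $b_0=\lambda_{\sigma_1}\lambda_{\sigma_2}$. Otherwise let $b_0=0$. From now on put $u=(\alpha-b_0)/2$.

**Lemma 7.2.** *The contribution of $\mathcal F(T)\setminus\mathcal X$ to $I(\phi_1,\phi_2)$ is*
$$\ll M^Ae^{O(\varepsilon\Sigma)}\big(e^{-\|\alpha-b_0\|^2/8}+e^{-\Sigma}\big).$$

*Proof.* **Step 1: removing a bad set.** Put $Z=\mathcal P_x-\mathcal Y_\alpha$. Let $\mathcal G\subset\mathcal F(T)\setminus\mathcal X$ be the set on which
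$$|Z|\le\varepsilon\Sigma,\qquad|\mathcal Y_u|\le R\Sigma/200,\qquad|\mathcal Y_{\alpha-u}|\le R\Sigma/200.$$

For $p\le z$ we have $1-\varrho_x(p)\le2\varepsilon/R$. By Lemma 3.1(a), $\sum_{z<p\le q}(1+\alpha^2)/p\ll\log(R\Sigma)$. So (7.2) applies to $Z$ with $v\ll(\varepsilon/R)^2\Sigma$ and $k=\lfloor\varepsilon\Sigma/20\rfloor$. It gives the bound $(C'\varepsilon/R^2)^k$.

For the other two conditions take $v\ll\Sigma$ and $k=\lfloor R\Sigma/200\rfloor$. This gives $(C'/R)^k$.

For $R$ large, the complement of $\mathcal G$ thus has $\mathsf w$-measure $O(e^{-(C_0+4)\Sigma})$. By (7.1), Lemma 7.1 and Cauchy–Schwarz, its $\nu_F$-measure is $\ll M^Ae^{O(\varepsilon\Sigma)-2\Sigma}$. By (2.2) its contribution is acceptable.

**Step 2: exponential moments.** Let $u'\in\{u,\alpha-u\}$, so that $u'(p)\ll p^{7/32}$ and $\|u'\|^2\ll\Sigma$. Let $|m|\le R\Sigma/200$. On $\mathcal G$ we have $|\mathcal Y_{u'}-m|\le R\Sigma/100$. Hence
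$$e^{\mathcal Y_{u'}-m}\le4\sum_{0\le k\le R\Sigma/50}\frac{(\mathcal Y_{u'}-m)^{2k}}{(2k)!}.\tag{7.3}$$
The right side is a sum of squares of short polynomials, and it is at most $4\cosh(\mathcal Y_{u'}-m)$ for all real values of the $T_p$.

In each model of Section 5 the $T_p$ are independent and bounded. Taylor expansion and (5.1) give
$$\log\mathbb E\exp\Big(\pm\frac{u'(p)}{\sqrt p}T_p\Big)\le\pm\frac{u'(p)b(p)}{p+1}+\frac{u'(p)^2}{2p}\big(1+O(p^{-1/4})\big).$$
Summing over $p\le z$, we obtain
$$\mathbb E\cosh(\mathcal Y_{u'}-m)\le\exp\big(|\langle u',b\rangle-m|+\tfrac12\|u'\|^2+O(\varepsilon\Sigma)\big).\tag{7.4}$$

**Step 3: the measure $\nu_F$.** Since $(\alpha-2)^2+4(\alpha-1)=\alpha^2$, the estimates in Step 1 give $m_x\le-\frac12\|\alpha\|^2+O(\varepsilon\Sigma)$. Lemma 3.2 then shows that, on $\mathcal G$,
$$\log\mathcal L\le\mathcal Y_\alpha-\tfrac12\|\alpha\|^2+O(\varepsilon\Sigma).$$
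Apply (7.1), (7.3) and (7.4) with $u'=\alpha-u$ and $m=0$. This gives
$$\int_{\mathcal G}e^{-\mathcal Y_u}d\nu_F\ll M^A\exp\big(-\langle u,\alpha\rangle+\tfrac12\|u\|^2+O(\varepsilon\Sigma)\big).\tag{7.5}$$

**Step 4: the measure $\nu_\Psi$.** Apply Lemma 5.1, (7.3) and (7.4) with $u'=u$ and $m=\langle u,b_0\rangle=O(\Sigma)$. This gives
$$\int_{\mathcal G}e^{\mathcal Y_u}d\nu_\Psi\ll e^{\langle u,b_0\rangle+\|u\|^2/2+O(\varepsilon\Sigma)}\Big(\iint e^{|\langle u,b-b_0\rangle|}d\nu_{\phi_1}d\nu_{\phi_2}+q^{-1/6}e^{O(\Sigma)}\Big).\tag{7.6}$$
We claim that the last bracket is $e^{O(\varepsilon\Sigma)}$. If both $\phi_i$ are cuspidal, then $b=b_0$ and this is clear.

Otherwise $\langle u,b-b_0\rangle=\frac12\langle\alpha,b\rangle$. Eisenstein parameters larger than $q$ contribute $O(q^{-1}e^{O(\Sigma)})$ to the integral. The primes $p\le y_0$ contribute $o(\Sigma)$ to $\langle\alpha,b\rangle$, by Cauchy–Schwarz and Lemma 3.1(b). Lemma 3.1(d) handles the remaining primes. If only one factor is Eisenstein, they contribute $O(1)$. If both are, we are left with
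$$\iint\prod_\pm\Big(1+\min\big(\log q,|t_1\pm t_2|^{-1}\big)\Big)\frac{dt_1\,dt_2}{(1+|t_1|)^2(1+|t_2|)^2}\ll(\log\log q)^2.$$
This proves the claim.

Finally, use (2.2) on $\mathcal G$ with $h=e^{\mathcal Y_u}$. The exponents in (7.5) and (7.6) add up to
$$\|u\|^2-\langle u,\alpha-b_0\rangle=-\tfrac14\|\alpha-b_0\|^2.$$
Taking the square root proves the lemma. ∎

### 7.3. Putting everything together

*Proof of Proposition 4.3.* By (2.2), (4.1), Corollary 6.3 and a dyadic decomposition in $t_\tau$, the set $\mathcal X$ contributes $O(M^Aq^{-1/100})$. If one $\phi_i$ equals $1$, then $\nu_\Psi$ is supported on $\mathcal X$, and we are done. If $\mathfrak c>q$, the first bound of Corollary 6.3 gives a power saving on all of $\mathcal F$ in the same way.

In the remaining case, let $T=e^{\varepsilon\Sigma}$. By Lemma 7.1 and (4.1), the range $|t_\tau|>T$ contributes $O(M^Ae^{C_0\Sigma}T^{A-j})$. This is $O(M^Ae^{-\Sigma})$ when $j$ is large in terms of $\varepsilon$.

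It remains to apply Lemma 7.2. Restrict to the primes in $(y_0,z]$ and use Lemma 3.1(c), or Lemma 3.1(a) when $b_0=0$. We get
$$\|\alpha-b_0\|^2\ge2\log\log q-O(\varepsilon\Sigma).$$
By Lemma 3.1(a) and (b), we also have $\Sigma\ll\|\alpha-b_0\|^2+\log\log q$. Together these give $\Sigma\ll\|\alpha-b_0\|^2$ and $\|\alpha-b_0\|^2\ge(2-O(\varepsilon))\log\log q$. So the bound in Lemma 7.2 is $O(M^A(\log q)^{-1/4+O(\varepsilon)})$. ∎

This completes the proof of Theorem 4.1.

## 8. Quadratic twists

We now prove Proposition 4.2. Write $\pi=\sigma\otimes\eta$, where $\eta$ is quadratic. Then $q$ is the square of the conductor of $\eta$, and $\lambda_\pi(p)^2=\lambda_\sigma(p)^2$ for $p\nmid qD$.

We may assume $|t_\sigma|\le\log q$, since otherwise the trivial bound suffices. Then $\mathfrak c\le q$, and $\Sigma\ll\log\log q$ by Lemma 3.1(b). In this section, implied constants may depend polynomially on $t_\sigma$.

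Put $\Psi=ff^{(q)}$ and $I=\int|F|^2\Psi$. Let $\tilde\lambda(n)$ be the $\tilde T_n$-eigenvalue of $f$, and let $\omega(q)$ be the number of primes dividing $q$.

### 8.1. Many prime factors

Suppose that $\omega(q)>(\log\log q)^2$. For $d\mid q$ with $(d,q/d)=1$, the Atkin–Lehner involution at $d$ fixes $|F|^2$ and sends $\Psi$ to $f^{(d)}f^{(q/d)}$. So we may replace $\Psi$ by the average $\Psi_0$ of these $2^{\omega(q)}$ functions.

The inner product of $\Psi$ with $f^{(d)}f^{(q/d)}$ is symmetric under $d\mapsto q/d$. For $d\le\sqrt q$, by (2.1), it equals
$$\int\big(ff^{(d)}\big)\big(ff^{(d)}\big)^{(q/d)}=\tilde\lambda(d)^2+O(q^{-1/6}).$$
Each $d$ is a square, and $\tilde\lambda(d)^2\ll d^{-2/3}$. Therefore
$$\|\Psi_0\|^2\ll2^{-\omega(q)}+q^{-1/6}.$$

Interpolating with (4.1), the part of $\nu_{\Psi_0}$ with $|t_\tau|>T$ has mass $O(\|\Psi_0\|T^{-j})$. Lemma 7.1 and a dyadic decomposition now give
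$$I\ll q^{-1/3}+(\log q)^{O(1)}\|\Psi_0\|^{1/2}\ll(\log q)^{-1}.$$

### 8.2. Few prime factors

Suppose that $\omega(q)\le(\log\log q)^2$. We amplify, as in [Ve]. Let $H=(\log q)^c$, where $c>0$ is small and fixed, and put
$$\mathcal A=\sum_{p\le H,\ p\nmid qD}\lambda_\pi(p)T_p.$$
Then $\mathcal AF=\Lambda_0F$, where $\Lambda_0=\sum\lambda_\sigma(p)^2\asymp H/\log H$ by (3.1). The omitted primes contribute only $O(\omega(q)H^{2\theta})$.

With $U=F\Psi$ we have $I=\langle U,F\rangle$. Hence
$$\Lambda_0^2|I|^2\le\|\mathcal AU\|^2=\sum_{p,p'}\lambda_\pi(p)\lambda_\pi(p')\langle T_pU,T_{p'}U\rangle.\tag{8.1}$$

*Diagonal terms.* Since $\int U=\langle\Psi,\bar F\rangle$, Lemma 5.1 and (5.1) give
$$\Lambda_0^2\Big|\int U\Big|^2\le\int|\mathcal A|^2d\nu_\Psi\ll\Lambda_0+H^{1+6\theta}.$$
So $|\int U|^2\ll H^{-1/3}$. Consequently
$$\|T_pU\|^2\ll p^{2\theta}+p\Big|\int U\Big|^2\ll H^{2/3}.$$
The diagonal in (8.1) is therefore $O(\Lambda_0H^{2/3})$.

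*Off-diagonal terms.* Let $n=pp'$ with $p\ne p'$, and put $\phi=ff^{(n)}$. Then
$$|\langle T_nU,U\rangle|\ll\sqrt n\,\Big|\int F\,\overline{F^{(n)}}\,\phi\,\phi^{(q)}\Big|.$$
We apply Theorem 4.1 with $M=n$ and $\varepsilon=1/20$.

We have $\int\phi=\tilde\lambda(n)\ll n^{-1/2+\theta}$. The component $\phi_\sigma$ lies in the span of the four functions $f^{(d)}$ with $d\mid n$. Their Gram matrix has bounded inverse, since $|\tilde\lambda(p)|$ is bounded away from $1$. Translating by $a_d^{-1}$ and averaging over $K$, we find
$$\langle\phi,f^{(d)}\rangle=\int f\cdot\tilde T_df\cdot\tilde T_{n/d}f=\tilde\lambda(n)\int f^3.$$
Hence $\|\phi_\sigma\|_\infty\ll n^{-1/2+\theta}$. Both explicit terms in Theorem 4.1 are thus $O(n^{-1+2\theta})$, and
$$\langle T_nU,U\rangle\ll n^{-1/2+2\theta}+H^A(\log q)^{-1/5}.$$

The off-diagonal part of (8.1) is therefore $O(H^{1+6\theta}+H^A(\log q)^{-1/5})$. Altogether,
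$$|I|^2\ll H^{-1/4}+H^A(\log q)^{-1/5}.$$
Taking $c$ small enough proves Proposition 4.2, and with it Theorem 1.1. ∎
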